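\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\clz}{\mathcal{Z}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tot}{Tot}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newtheorem{Example}[Theorem]{\sc Example}
\newtheorem{Remark}[Theorem]{\sc Remark}

\begin{document}

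\title{Spectral pictures of commuting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A13, 47A53, 32W05, 32D10, 32A36}
\keywords{Commuting operators, Taylor spectrum, essential spectrum, Fredholm index, spectral picture, pseudoconvexity}

\begin{abstract}
In this article, we determine the pairs of compact sets in $\C^2$ which occur as the essential Taylor spectrum and the Taylor spectrum of two commuting Hilbert space operators. This is done by means of explicit models on spaces of $\db$-closed forms. We also show that Conway's theorem, according to which every spectral picture is possible for a single operator, fails for pairs, and we find exactly the essential spectra for which it remains true.
\end{abstract}

\maketitle

\section{Introduction}

The essential spectrum of an operator, its holes and the Fredholm indices attached to them form the core of what is called its spectral picture (cf.~\cite{Pearcy}). Here a \emph{hole} of a compact set is a bounded component of its complement. The spectrum is obtained from the essential spectrum by adding some of the holes and some isolated points. By a theorem of Conway, these data are subject to no other restriction.

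\begin{Theorem}[cf.~\cite{Con1} and {\cite[Chapter XI]{Con2}}]\label{Conway}
Let $X\subseteq K$ be non-empty compact subsets of $\C$ such that $K\setminus X$ is the union of some holes of $X$ and a set without limit points in $\C\setminus X$. Then there is a Hilbert space operator with essential spectrum $X$, spectrum $K$, and an arbitrarily prescribed integer index on each hole contained in $K$.
\end{Theorem}

For commuting tuples, the corresponding notions are the Taylor spectrum \cite{Taylor}, the essential Taylor spectrum and the index of the Koszul complex \cite{Cur1}. The basic structural result is that the Fredholm part of the Taylor spectrum is an analytic subset of the complement of the essential spectrum (see \cite{EP, Levy, Put}). In the converse direction, the main examples are the Bergman tuples of bounded pseudoconvex domains \cite[Chapter 8]{EP}. Spectral pictures have also been computed for Reinhardt domains and Reinhardt measures \cite{CM, CY}, and distinguished varieties were recently characterized as the Taylor spectra of certain commuting isometries \cite{DKS}. All these examples rest on pseudoconvexity, symmetry or algebraicity. This leaves two questions which, to the best of our knowledge, have remained open even for pairs. Is analyticity the only relation between the essential spectrum and the spectrum? Can the indices be prescribed freely, as in Theorem~\ref{Conway}?

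In this article, we answer both questions for pairs. The first answer is yes and the second is no. To state the results, we fix some notation.

All Hilbert spaces are complex and separable. Let $T=(T_1,T_2)$ be a commuting pair of bounded operators on $\clh$. Its Koszul complex at $\lambda\in\C^2$ is
\begin{equation}\label{Koszul}
0\longrightarrow \clh\xrightarrow{\ \alpha(\lambda)\ }\clh\oplus\clh\xrightarrow{\ \beta(\lambda)\ }\clh\longrightarrow 0,
\end{equation}
where
\begin{align*}
\alpha(\lambda)h&=\big((T_1-\lambda_1)h,\,(T_2-\lambda_2)h\big),\\
\beta(\lambda)(h_1,h_2)&=(T_1-\lambda_1)h_2-(T_2-\lambda_2)h_1.
\end{align*}
We denote the dimensions of its cohomology spaces, from left to right, by $h^0(\lambda)$, $h^1(\lambda)$ and $h^2(\lambda)$. The Taylor spectrum $\sigma(T)$ is the set where one of these is non-zero, and the essential spectrum $\sigma_e(T)$ is the set where one of them is infinite. Both sets are compact, and
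\[
\ind(T-\lambda)=h^0(\lambda)-h^1(\lambda)+h^2(\lambda)
\]
is locally constant off $\sigma_e(T)$ (see \cite{Cur1, Cur3}). With this choice of sign, the Bergman pair of the ball has index $+1$ on the ball. In contrast with one variable, taking adjoints does not change the sign of the index.

Our first result is the following.

\begin{Theorem}\label{A}
Let $X\subseteq K$ be non-empty compact subsets of $\C^2$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\sigma_e(T)=X$ and $\sigma(T)=K$ for some commuting pair $T$;
\item $K\setminus X$ is an analytic subset of $\C^2\setminus X$.
\end{enumerate}
Moreover, in this case the index can be prescribed to be any negative integer on each hole of $X$ contained in $K$.
\end{Theorem}

Nothing is assumed here about the shape of the holes, or about the way in which $K\setminus X$ approaches $X$. Non-negative indices behave differently, and we need two definitions to describe them. A \emph{Riemann domain} is a second countable complex manifold $Y$, not necessarily connected, with a locally biholomorphic map $\pi:Y\to\C^2$. We call a manifold Stein if each of its components is Stein.

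\begin{Definition}
A \emph{picture} is a triple $(X,K,\iota)$, where $X\subseteq K$ are non-empty compact subsets of $\C^2$, the set $K\setminus X$ is analytic in $\C^2\setminus X$, and $\iota$ assigns an integer to each hole of $X$ contained in $K$. It is \emph{realizable} if there is a commuting pair $T$ with $\sigma_e(T)=X$, $\sigma(T)=K$ and index $\iota(\Omega)$ on each hole $\Omega\subseteq K$.
\end{Definition}

\begin{Definition}
A hole $\Omega$ of a compact set $X\subseteq\C^2$ is \emph{pseudoconvex modulo $X$} if there is a connected Stein Riemann domain $\pi:Y\to\C^2$ such that $\pi(Y)\subseteq\Omega\cup X$ and exactly one point of $Y$ lies over each point of $\Omega$.
\end{Definition}

If $X$ has empty interior and $\Omega$ is the interior of its closure, then this is ordinary pseudoconvexity (see Remark~\ref{thin}). The next result says exactly for which essential spectra Conway's theorem survives.

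\begin{Theorem}\label{B}
A picture $(X,K,\iota)$ is realizable if every hole $\Omega\subseteq K$ with $\iota(\Omega)\ge0$ is pseudoconvex modulo $X$. When $K$ contains only one hole of $X$, this condition is also necessary. Consequently, for a non-empty compact set $X\subseteq\C^2$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item every picture $(X,K,\iota)$ is realizable;
\item every hole of $X$ is pseudoconvex modulo $X$.
\end{enumerate}
\end{Theorem}

When the essential spectrum is a real hypersurface, we obtain the full list of realizable pictures.

\begin{Theorem}\label{C}
Let $X$ be a compact smooth real hypersurface in $\C^2$, and let $D_1,\dots,D_s$ be the bounded domains enclosed by its connected components. A picture $(X,K,\iota)$ is realizable if and only if, for every hole $\Omega\subseteq K$ with $\iota(\Omega)\ge0$, there is a pseudoconvex $D_i$ with $\Omega\subseteq D_i\subseteq K$.
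\end{Theorem}

We do not classify the realizable indices for an arbitrary $X$ when $K$ contains several holes, nor do we treat more than two operators.

The key to Theorem~\ref{A} is a $\db$-complex with the minimal domain on functions and the maximal domain on forms of higher degree. In two variables this complex is exact at both ends on every bounded open set, and its middle cohomology is a substitute for the Bergman space which needs no pseudoconvexity. The obstruction in Theorems~\ref{B} and~\ref{C} comes from the meromorphic continuation of joint eigenvectors.

The article is organized as follows. Section~\ref{S-local} contains a localization principle for Koszul complexes. We construct the models in Section~\ref{S-models} and study the continuation of joint eigenvectors in Section~\ref{S-cont}. These are combined in Section~\ref{S-real} to prove the three theorems. The final section contains examples and a question.

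\section{Localization of Koszul complexes}\label{S-local}

In this section, we show that the Koszul cohomology of a module which is resolved by a $\db$-complex can be computed locally. This mechanism is familiar from the work of Eschmeier and Putinar \cite{EP}. We include a proof because we need it for cohomology in positive degree and for varying boundary conditions.

By a \emph{module} we mean a module over $\C[z_1,z_2]$. A \emph{Hilbert module} is a Hilbert space on which $z_1$ and $z_2$ act as commuting bounded operators. The complex \eqref{Koszul} makes sense for every module $M$. We denote its cohomology spaces by $H^p(\lambda,M)$, and put $H^p(\lambda,M)=0$ for $p\notin\{0,1,2\}$. The maps $z_i-\lambda_i$ act as zero on these spaces. Hence all of them vanish if there are module endomorphisms $b_1,b_2$ of $M$ with
\begin{equation}\label{Bezout}
(z_1-\lambda_1)b_1+(z_2-\lambda_2)b_2=I.
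\end{equation}

\begin{Lemma}\label{homological}
Let $\rho:C^\bullet\to G^\bullet$ be a surjective morphism of finite complexes of modules such that the Koszul complex of each $\ker\rho^j$ is exact at $\lambda$. Suppose that $C^\bullet$ is exact except in degree $q$, where its cohomology is $M$, and that $G^\bullet$ is exact except in degree $0$, where its cohomology is $F$. Then
\[
H^p(\lambda,M)\cong H^{p+q}(\lambda,F)\quad\text{for all }p.
\]
\end{Lemma}

\begin{proof}
The Koszul complexes at $\lambda$ of the terms of $C^\bullet$ form a finite double complex. Let $\Tot(C)$ be its total complex, and use the same notation for $G^\bullet$ and $\ker\rho$. The sequence
\[
0\to\Tot(\ker\rho)\to\Tot(C)\to\Tot(G)\to0
\]
is exact, and $\Tot(\ker\rho)$ is an exact complex by hypothesis. So $\Tot(C)$ and $\Tot(G)$ have the same cohomology. If we first take cohomology in the direction of $C^\bullet$, the double complex collapses to the Koszul complex of $M$, shifted by $q$. Thus $H^{p+q}(\Tot(C))\cong H^p(\lambda,M)$. In the same way $H^{p+q}(\Tot(G))\cong H^{p+q}(\lambda,F)$.
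\end{proof}

Now let $Y$ be a second countable Hermitian manifold of pure dimension $k\in\{1,2\}$, and let $\pi=(\pi_1,\pi_2):Y\to\C^2$ be a holomorphic map such that $\pi$ and $d\pi$ are bounded. Let $W^j$ be the space of square integrable $(k,j)$-forms $u$ on $Y$ for which the distribution $\db u$ is square integrable. We give it the graph norm. For $\psi\in C^\infty(\C^2)$, the function $\psi\circ\pi$ and its differential are bounded, so multiplication by $\psi\circ\pi$ is bounded on $W^j$. Letting $z_i$ act as multiplication by $\pi_i$, we obtain a complex of modules $(W^\bullet,\db)$.

A subcomplex $C^\bullet\subseteq W^\bullet$ is called \emph{admissible} if each $C^j$ contains the compactly supported elements of $W^j$ and is invariant under multiplication by $\psi\circ\pi$ for all $\psi\in C^\infty(\C^2)$. Given a compact set $X\subseteq\C^2$, we say that $\pi$ is \emph{finite off $X$} if
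\[
\pi:\pi^{-1}(\C^2\setminus X)\to\C^2\setminus X
\]
is a proper map with finite fibres. Empty fibres are allowed. We write $\clo_y$ for the module of germs of holomorphic functions at $y\in Y$.

\begin{Proposition}\label{local}
Let $C^\bullet$ be an admissible subcomplex which is exact except in degree $q$, where its cohomology is $M$. If $\pi$ is finite off $X$, then
\[
H^p(\lambda,M)\cong\bigoplus_{y\in\pi^{-1}(\lambda)}H^{p+q}(\lambda,\clo_y)\qquad(\lambda\notin X).
\]
\end{Proposition}

\begin{proof}
Let $G^j$ be the space of germs, along the finite set $\pi^{-1}(\lambda)$, of $(k,j)$-forms $u$ such that $u$ and $\db u$ are locally square integrable. By the $L^2$ solvability of $\db$ on a ball \cite{Hor}, the complex $G^\bullet$ is exact in positive degrees. Its cohomology in degree $0$ consists of the germs of holomorphic $k$-forms, so it is isomorphic to $\bigoplus_y\clo_y$. Let $\rho:C^\bullet\to G^\bullet$ take a form to its germ. Every germ has a compactly supported representative, and hence $\rho$ is surjective.

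Let $u\in\ker\rho^j$. By properness, $u$ vanishes on $\pi^{-1}(V)$ for some neighbourhood $V$ of $\lambda$. Choose $\psi_i\in C^\infty(\C^2)$ with
\[
\psi_i(z)=\frac{\bar z_i-\bar\lambda_i}{|z-\lambda|^2}\qquad(z\notin V),
\]
and put $b_iu=(\psi_i\circ\pi)u$. This element of $\ker\rho^j$ does not depend on the choices of $V$ and $\psi_i$. The maps $b_1,b_2$ are module endomorphisms of $\ker\rho^j$ and satisfy \eqref{Bezout}. The result now follows from Lemma~\ref{homological}.
\end{proof}

We shall need the dimensions of $H^0(\lambda,\clo_y)$, $H^1(\lambda,\clo_y)$ and $H^2(\lambda,\clo_y)$, for $\lambda=\pi(y)$, in two cases. If $\pi$ is biholomorphic near $y$, then $\pi-\lambda$ is a system of local coordinates and the dimensions are
\begin{equation}\label{dim2}
(0,0,1).
\end{equation}
Suppose next that $k=1$ and that $\pi$ is not constant near $y$. In a local coordinate $t$ centred at $y$ we have $\pi-\lambda=t^\nu(a_1,a_2)$, where $\nu\ge1$ and one of $a_1,a_2$ is a unit. Then $\alpha(\lambda)$ is injective, its range is $t^\nu(a_1,a_2)\clo_y$, the kernel of $\beta(\lambda)$ is $(a_1,a_2)\clo_y$, and the range of $\beta(\lambda)$ is $t^\nu\clo_y$. So the dimensions are
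\begin{equation}\label{dim1}
(0,\nu,\nu).
\end{equation}

\section{The models $\clm(Y)$ and $\cla(Y)$}\label{S-models}

Here we construct the Hilbert modules from which all our pairs are assembled. We begin with the one which produces negative indices.

Let $\pi:Y\to\C^2$ be a Riemann domain with $|\pi|\le R$, equipped with the pull-back of the Euclidean metric. We use $z_i=\pi_i$ as local coordinates and write $\partial_i$ and $\db_i$ for the derivatives in $z_i$ and $\bar z_i$. By means of $dz_1\wedge dz_2$, we identify $(2,j)$-forms with $(0,j)$-forms. Inside the space $L^2_{0,1}(Y)$ of square integrable $(0,1)$-forms, consider
\[
\clz=\{u\in L^2_{0,1}(Y):\db u=0\}\quad\text{and}\quad
\clr=\overline{\{\db f:f\in C^\infty_c(Y)\}}.
\]
These are closed subspaces, invariant under $z_1$ and $z_2$, and $\clr\subseteq\clz$. Hence
\[
\clm(Y):=\clz/\clr
\]
is a Hilbert module.

\begin{Proposition}\label{negative}
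If $\pi$ is finite off $X$, then the module $\clm(Y)$ satisfies
\[
\big(h^0(\lambda),h^1(\lambda),h^2(\lambda)\big)=\big(0,\#\pi^{-1}(\lambda),0\big)\qquad(\lambda\notin X).
\]
\end{Proposition}

\begin{proof}
Let $C^0$ be the closure of $C_c^\infty(Y)$ in $W^0$, and let $C^1=W^1$ and $C^2=W^2$. Multiplication by $\psi\circ\pi$ is bounded on $W^0$ and preserves $C_c^\infty(Y)$, so it preserves $C^0$. A partition of unity and mollification show that $C^0$ contains every compactly supported element of $W^0$. Thus $C^\bullet$ is admissible.

Let $f\in C^\infty_c(Y)$. Integration by parts gives $\|\partial_1f\|=\|\db_1f\|$ and
\[
\|f\|^2=-\int_Y\bar z_1\,\db_1|f|^2
=-\int_Y\bar z_1\big(\bar f\,\db_1f+f\,\overline{\partial_1f}\big).
\]
Therefore
\begin{equation}\label{Poincare}
\|f\|\le2R\|\db_1f\|=2R\|\partial_1f\|.
\end{equation}
It follows that $\db$ is injective on $C^0$ and that $\db C^0$ is closed in $L^2_{0,1}(Y)$. In particular $\db C^0=\clr$.

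Next let $g\in L^2(Y)$. By \eqref{Poincare}, the functional $\partial_1f\mapsto-\langle f,g\rangle$ is well defined and bounded on $\partial_1C^\infty_c(Y)$. So there is $v\in L^2(Y)$ with $\langle\partial_1f,v\rangle=-\langle f,g\rangle$ for all $f\in C_c^\infty(Y)$, that is, $\db_1v=g$. Then
\[
\db(v\,d\bar z_2)=g\,d\bar z_1\wedge d\bar z_2,
\]
and so $\db:C^1\to C^2$ is surjective.

Thus $C^\bullet$ is exact except in degree $1$, where its cohomology is $\clm(Y)$. The assertion follows from Proposition~\ref{local} with $q=1$ and from \eqref{dim2}.
\end{proof}

\begin{Remark}
The module $\clm(Y)$ may be identified with $\clz\ominus\clr$, which is the space of square integrable solutions $(u_1,u_2)$ of the Cauchy--Fueter system
\[
\db_1u_2-\db_2u_1=0,\qquad\partial_1u_1+\partial_2u_2=0.
\]
The module action is then the compression of multiplication by $z_1$ and $z_2$. Compressions of multiplication operators to null spaces of first order elliptic systems are well known in $K$-homology \cite{BDT}, and so are complexes lying between the minimal and the maximal one \cite{BL}. What matters here is that the null space is semi-invariant for $(z_1,z_2)$. The two compressions therefore commute exactly, and the multiplication pair on $L^2_{0,1}(Y)$ is a normal dilation of them.
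\end{Remark}

The second model is a Bergman space. For pseudoconvex open subsets of $\C^2$, part (i) of the next proposition is known (see \cite[Chapter 8]{EP}). We use the following form of H\"ormander's theorem.

\begin{Theorem}[cf.~\cite{Hor} and {\cite[Th\'eor\`eme 4.1]{Dem}}]\label{Hormander}
Let $Y$ be a Stein manifold of dimension $k$, let $\varphi$ be a smooth strictly plurisubharmonic function on $Y$, and give $Y$ the K\"ahler metric $i\partial\db\varphi$, which need not be complete. If $g$ is a $\db$-closed $(k,j)$-form, $j\ge1$, with $\int_Y|g|^2e^{-\varphi}<\infty$, then $g=\db u$ for a form $u$ with
\[
\int_Y|u|^2e^{-\varphi}\le c\int_Y|g|^2e^{-\varphi},
\]
where $c$ depends only on $k$.
\end{Theorem}

Let $Y$ be a complex manifold of pure dimension $k$ with a bounded holomorphic map $\pi:Y\to\C^2$. We denote by $\cla(Y)$ the Hilbert module of square integrable holomorphic $k$-forms on $Y$, with $z_i$ acting as multiplication by $\pi_i$. Its norm does not depend on a choice of metric.

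\begin{Proposition}\label{Bergman}
Let $\pi:Y\to\C^2$ be bounded, holomorphic and finite off $X$, and let $\lambda\notin X$.
\begin{enumerate}[\rm(i)]
\item If $Y$ is a Stein Riemann domain, then $\cla(Y)$ satisfies
\[
\big(h^0(\lambda),h^1(\lambda),h^2(\lambda)\big)=\big(0,0,\#\pi^{-1}(\lambda)\big).
\]
\item If $Y$ has dimension one and $\pi$ is non-constant on each component, then $\cla(Y)$ satisfies
\[
\big(h^0(\lambda),h^1(\lambda),h^2(\lambda)\big)=(0,m,m),
\]
where $m$ is finite, and $m>0$ if and only if $\lambda\in\pi(Y)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In case (ii) no component of $Y$ is compact, so $Y$ is Stein in both cases. We claim that there is a bounded smooth strictly plurisubharmonic function $\varphi$ on $Y$ with
\begin{equation}\label{dominate}
i\partial\db\varphi\ge i\partial\db|\pi|^2.
\end{equation}
In case (i), take $\varphi=|\pi|^2$. In case (ii), the zeros of $d\pi$ form a closed discrete set. Choose a locally finite family of disjoint coordinate discs $\{|t_a|<1\}$ centred at these zeros $a$. Choose also smooth functions $0\le\chi_a\le1$ with compact support in these discs and equal to $1$ near $a$. Put
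\[
\varphi=2|\pi|^2+\sum_a\varepsilon_a\chi_a|t_a|^2\qquad(0<\varepsilon_a\le1).
\]
The function $\chi_a|t_a|^2$ is strictly subharmonic near $a$. On the rest of the support of $\chi_a$, the form $i\partial\db|\pi|^2$ has a positive lower bound. Hence $\varphi$ has the required properties if each $\varepsilon_a$ is small enough.

Give $Y$ the metric $i\partial\db\varphi$. By \eqref{dominate}, $d\pi$ is bounded. Since $\varphi$ is bounded, Theorem~\ref{Hormander} shows that $W^\bullet$ is exact in positive degrees. Its cohomology in degree $0$ is $\cla(Y)$. Now apply Proposition~\ref{local} with $C^\bullet=W^\bullet$ and $q=0$, together with \eqref{dim2} and \eqref{dim1}.
\end{proof}

\section{Continuation of joint eigenvectors}\label{S-cont}

We now turn to the obstruction. Holomorphic families of joint eigenvectors continue analytically and carry the spectrum with them, a principle which is familiar from Bergman tuples and Cowen--Douglas theory (cf.~\cite{CM, CS}). On an arbitrary hole, however, the joint kernels may jump in dimension, and no global holomorphic family of eigenvectors is given in advance. We therefore work with meromorphic families.

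Let $\cle$ be a Hilbert space. An $\cle$-valued \emph{meromorphic function} is one which is locally of the form $F/g$, where $F$ is an $\cle$-valued holomorphic function and $g$ is a scalar holomorphic function which does not vanish on any open set. The identity theorem holds for such functions. We recall the following classical result.

\begin{Theorem}[Oka, Kajiwara--Sakai; see \cite{JP, KS}]\label{envelope}
Let $Y$ be a connected Riemann domain and let $j:Y\to\widetilde Y$ be the canonical map into its envelope of holomorphy. Then $\widetilde Y$ is a connected Stein Riemann domain. Every scalar holomorphic (respectively, meromorphic) function on $Y$ is of the form $u\circ j$ for a unique holomorphic (respectively, meromorphic) function $u$ on $\widetilde Y$.
\end{Theorem}

\begin{Lemma}\label{vector}
In the above setting, every $\cle$-valued meromorphic function $f$ on $Y$ is of the form $\tilde f\circ j$ for an $\cle$-valued meromorphic function $\tilde f$ on $\widetilde Y$.
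\end{Lemma}

\begin{proof}
We may assume that $f\not\equiv0$. Cover $Y$ by countably many connected open sets on which $f=F_i/g_i$. Let $D$ be an irreducible component of the zero set of some $g_i$, and let $\ord_D$ denote the order along $D$. The vectors $x\in\cle$ at which $\ord_D\langle F_i,x\rangle$ exceeds its minimum over $\cle$ form a proper closed subspace. There are only countably many pairs $(i,D)$. By Baire's theorem, there is $x_0\in\cle$ such that
\begin{equation}\label{order}
\ord_D\langle f,x\rangle\ge\ord_D\langle f,x_0\rangle
\end{equation}
for all such $D$ and all $x\in\cle$.

By Theorem~\ref{envelope}, the function $\langle f,x_0\rangle$ extends meromorphically to $\widetilde Y$. On a Stein manifold, every meromorphic function is a quotient of two holomorphic functions. So there is a non-zero $g\in\clo(\widetilde Y)$ such that $(g\circ j)\langle f,x_0\rangle$ is holomorphic on $Y$. By \eqref{order}, the function $(g\circ j)\langle f,x\rangle$ has no poles for any $x\in\cle$. Hence it equals $(\Lambda x)\circ j$ for a unique $\Lambda x\in\clo(\widetilde Y)$.

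The map $\Lambda:\cle\to\clo(\widetilde Y)$ is conjugate linear. On the open set where $f$ is holomorphic, the values of $(\Lambda x)\circ j$ depend continuously on $x$. By the identity theorem $\Lambda$ has a closed graph, so it is continuous. Therefore the formula $\langle F(y),x\rangle=(\Lambda x)(y)$ defines a function $F:\widetilde Y\to\cle$ which is weakly holomorphic, and hence holomorphic. We take $\tilde f=F/g$.
\end{proof}

For the rest of this section, $T$ is a commuting pair on $\clh$. For a component $\Omega$ of $\C^2\setminus\sigma_e(T)$, we put
\[
r_T(\Omega)=\min_{\lambda\in\Omega}h^0(\lambda).
\]
We identify $\clb(\C^r,\clh)$ with the Hilbert space $\clh^r$.

\begin{Lemma}\label{frame}
Let $\Omega$ be a component of $\C^2\setminus\sigma_e(T)$ and let $r=r_T(\Omega)$.
\begin{enumerate}[\rm(i)]
\item For every $l$, the set $\{\lambda\in\Omega:h^0(\lambda)\ge l\}$ is analytic in $\Omega$. In particular, $h^0=r$ on a dense open subset of $\Omega$.
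\item If $r\ge1$, then there exist $P\in\clb(\clh,\C^r)$ and a $\clb(\C^r,\clh)$-valued meromorphic function $f$ on $\Omega$ such that
\begin{equation}\label{identities}
\alpha(\lambda)f(\lambda)=0\quad\text{and}\quad Pf(\lambda)=I.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mu\in\Omega$, and let $P_\mu$ be the orthogonal projection onto the finite dimensional space $N_\mu=\ker\alpha(\mu)$. The range of $\alpha(\mu)$ has finite codimension in $\ker\beta(\mu)$, so it is closed. Hence $L\alpha(\mu)=I-P_\mu$ for some bounded operator $L$. The operator
\[
Q(\lambda)=P_\mu+L\alpha(\lambda)
\]
is the identity at $\mu$, so it is invertible on a ball $V_\mu\subseteq\Omega$ centred at $\mu$. It maps $\ker\alpha(\lambda)$ into $N_\mu$. Thus, for $\lambda\in V_\mu$,
\[
\ker\alpha(\lambda)=Q(\lambda)^{-1}\ker a(\lambda),\quad\text{where}\quad
a(\lambda)=\alpha(\lambda)Q(\lambda)^{-1}|_{N_\mu}.
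\]
The matrix of $a(\lambda)$ has holomorphic entries and finitely many columns. The set where $h^0\ge l$ is therefore defined in $V_\mu$ by the vanishing of minors. This proves (i).

By (i), the largest rank of $a$ on $V_\mu$ is $\dim N_\mu-r$. Choose a minor $\Delta_\mu$ of this size which is not identically zero, the empty minor being $1$. Cramer's rule gives a holomorphic function $E_\mu:V_\mu\to\clb(\C^r,\clh)$ such that $E_\mu(\lambda)$ is an isomorphism onto $\ker\alpha(\lambda)$ whenever $\Delta_\mu(\lambda)\ne0$.

Fix $\mu_0\in\Omega$ with $h^0(\mu_0)=r$, and choose $P\in\clb(\clh,\C^r)$ which is bijective on $N_{\mu_0}$. Here $\Delta_{\mu_0}=1$, so $\det(PE_{\mu_0})\not\equiv0$. If $\det(PE_\mu)\not\equiv0$, then $P$ is bijective on $\ker\alpha(\lambda)$ for all $\lambda$ in a dense open subset of $V_\mu$. Hence $\det(PE_{\mu'})\not\equiv0$ whenever $V_{\mu'}$ meets $V_\mu$. Since $\Omega$ is connected, none of these determinants vanishes identically. On a dense open subset of $V_\mu$, the meromorphic function $E_\mu(PE_\mu)^{-1}$ is the inverse of $P|_{\ker\alpha(\lambda)}$. These functions therefore agree on overlaps, and they define the required $f$.
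\end{proof}

We can now prove the main result of this section.

\begin{Theorem}\label{Hartogs}
Let $\Omega$ be a hole of $\sigma_e(T)$ with $r=r_T(\Omega)\ge1$. Then there is a connected Stein Riemann domain $\pi:Y\to\C^2$ such that
\begin{enumerate}[\rm(i)]
\item $\pi(Y)\subseteq\sigma(T)$;
\item $r_T(\Omega')\ge r$ for every component $\Omega'$ of $\C^2\setminus\sigma_e(T)$ which meets $\pi(Y)$;
\item exactly one point of $Y$ lies over each point of $\Omega$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $P$ and $f$ be as in Lemma~\ref{frame}. Consider the space of all germs of $\clb(\C^r,\clh)$-valued meromorphic functions at points of $\C^2$, and let $Y$ be the connected component which contains the germs of $f$. It is Hausdorff by the identity theorem and second countable by the Poincar\'e--Volterra theorem. So $Y$, with its natural projection $\pi$, is a Riemann domain, and it carries a tautological meromorphic function $f_Y$ which continues $f$.

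We first show that $Y$ is Stein. By Lemma~\ref{vector}, $f_Y=\tilde f\circ j$ for a meromorphic function $\tilde f$ on the envelope $\widetilde Y$. Taking germs of $\tilde f$ defines a map of Riemann domains $\kappa:\widetilde Y\to Y$ with $\kappa\circ j=\mathrm{id}$. The map $j\circ\kappa$ is the identity on the open set $j(Y)$, and hence on the connected manifold $\widetilde Y$. Thus $Y$ is biholomorphic to $\widetilde Y$, which is Stein.

By the identity theorem, the relations \eqref{identities} persist on $Y$:
\[
\alpha(\pi(y))f_Y(y)=0\quad\text{and}\quad Pf_Y(y)=I.
\]
Hence $h^0(\pi(y))\ge r$ for all $y$ in the dense open set where $f_Y$ is holomorphic. Since $\sigma(T)$ is closed, (i) follows. If $\Omega'$ meets $\pi(Y)$, then $h^0\ge r$ on a non-empty open subset of $\Omega'$, and (ii) follows from Lemma~\ref{frame}(i).

Finally, let $y\in Y$ with $\pi(y)\in\Omega$. Represent $y$ by a meromorphic function $f'$ on a ball contained in $\Omega$. On a dense open subset of this ball, $f$ and $f'$ are holomorphic and $h^0=r$. At a point $\lambda$ of this subset, both $f(\lambda)$ and $f'(\lambda)$ are right inverses of $P:\ker\alpha(\lambda)\to\C^r$. As both spaces have dimension $r$, we get $f(\lambda)=f'(\lambda)$. So $y$ is the germ of $f$ at $\pi(y)$, which proves (iii).
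\end{proof}

To apply this result to cokernels, fix a conjugation $J$ on $\clh$ and put $T^t=(JT_1^*J,JT_2^*J)$. The Koszul complex of $T^t$ at $\lambda$ is isomorphic to the dual of that of $T$ at $\lambda$. Hence $T$ and $T^t$ have the same spectrum, essential spectrum and index, while $h^0$ and $h^2$ are interchanged off the essential spectrum.

\begin{Lemma}\label{sign}
Let $\Omega\subseteq\sigma(T)$ be a hole of $\sigma_e(T)$ on which the index is non-negative. Then $r_T(\Omega)\ge1$ or $r_{T^t}(\Omega)\ge1$.
\end{Lemma}

\begin{proof}
Suppose not. By Lemma~\ref{frame}(i), applied to $T$ and to $T^t$, there is $\lambda\in\Omega$ with $h^0(\lambda)=h^2(\lambda)=0$. Then $h^1(\lambda)=-\ind(T-\lambda)\le0$. So $\lambda\notin\sigma(T)$, a contradiction.
\end{proof}

\section{Realization of spectral pictures}\label{S-real}

The existence assertions of all three theorems in the introduction are special cases of the following result.

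\begin{Proposition}\label{realize}
Let $(X,K,\iota)$ be a picture. Let $\pi:Y\to\C^2$ be a Stein Riemann domain, possibly empty, which is finite off $X$ and satisfies $\pi(Y)\subseteq K$. Suppose that the number $n(\Omega)$ of sheets of $Y$ over each hole $\Omega\subseteq K$ is greater than $\iota(\Omega)$. Then the picture is realizable.
\end{Proposition}

\begin{proof}
Write $K\setminus X=Z_0\cup Z_1\cup Z_2$, where $Z_k$ is the union of the $k$-dimensional irreducible components. Each $Z_k$ is analytic in $\C^2\setminus X$. The set $Z_0$ has no limit point outside $X$, and $Z_2$ is the union of the holes contained in $K$.

Let $\cln$ be the Hilbert module given by a diagonal normal pair whose joint eigenvalues are the points of $Z_0$, each taken once, and the points of a countable dense subset of $X$, each taken infinitely often. Its spectrum is $X\cup Z_0$, its essential spectrum is $X$, and its index is zero off $X$.

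Let $Y_1\to Z_1$ be the normalization. Then $Y_1$ is a one dimensional complex manifold, possibly empty. Its map to $\C^2$ is bounded, finite off $X$ and non-constant on each component. By Proposition~\ref{Bergman}(ii), the module $\cla(Y_1)$ is Fredholm of index zero off $X$, and the part of its spectrum outside $X$ is $Z_1$.

Let $Y_2$ be the disjoint union of $n(\Omega)-\iota(\Omega)\ge1$ copies of each hole $\Omega\subseteq K$. A compact subset of $\C^2\setminus X$ meets only finitely many holes, so $Y_2$ is finite off $X$. By Proposition~\ref{negative}, the module $\clm(Y_2)$ is Fredholm off $X$, the part of its spectrum outside $X$ is $Z_2$, and its index on $\Omega$ is $\iota(\Omega)-n(\Omega)$.

By Proposition~\ref{Bergman}(i), the module $\cla(Y)$ is Fredholm off $X$, its spectrum is contained in $K$, and its index on $\Omega$ is $n(\Omega)$. Koszul cohomology is additive on finite direct sums. Hence the pair $(z_1,z_2)$ on
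\[
\cln\oplus\cla(Y_1)\oplus\clm(Y_2)\oplus\cla(Y)
\]
realizes $(X,K,\iota)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The implication (i)$\Rightarrow$(ii) is the known result quoted in the introduction. It also follows from Lemma~\ref{frame}(i), applied to $T$ and $T^t$, because outside $\sigma_e(T)$ the spectrum is
\[
\{h^0\ge1\}\cup\{h^2\ge1\}\cup\{\ind\ne0\}.
\]
The converse and the last assertion follow from Proposition~\ref{realize} with $Y=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that every hole $\Omega\subseteq K$ with $\iota(\Omega)\ge0$ is pseudoconvex modulo $X$, and let $Y_\Omega$ be a Riemann domain as in the definition. Let $Y$ be the disjoint union of $\iota(\Omega)+1$ copies of each $Y_\Omega$. The part of $Y$ over $\C^2\setminus X$ consists of exactly $\iota(\Omega)+1$ copies of each such $\Omega$. So $Y$ satisfies the hypotheses of Proposition~\ref{realize}, and the picture is realizable.

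Conversely, suppose that $T$ realizes $(X,K,\iota)$, that $\Omega$ is the only hole contained in $K$, and that $\iota(\Omega)\ge0$. By Lemma~\ref{sign} we may assume that $r_T(\Omega)\ge1$, replacing $T$ by $T^t$ if necessary. Let $Y$ be as in Theorem~\ref{Hartogs}. By part (ii) of that theorem, every component of $\C^2\setminus X$ which meets $\pi(Y)$ is contained in $K$, and hence equals $\Omega$. Thus $\pi(Y)\subseteq\Omega\cup X$. By part (iii), $\Omega$ is pseudoconvex modulo $X$.

The first assertion gives (ii)$\Rightarrow$(i). The second, applied to the pictures $(X,X\cup\Omega,0)$, gives (i)$\Rightarrow$(ii).
\end{proof}

\begin{Remark}\label{thin}
Suppose that $X$ has empty interior, and let $Y$ be as in the definition of pseudoconvexity modulo $X$. If two points of $Y$ had the same image, then an open subset of $\Omega\cup X$ would be covered twice. This is impossible, since such a set meets $\Omega$. Thus $\Omega$ is pseudoconvex modulo $X$ if and only if there is a pseudoconvex domain $G\subseteq\C^2$ with $\Omega\subseteq G\subseteq\Omega\cup X$. The open set $G\setminus\overline\Omega$ lies in $X$, so it is empty. Hence $G=\Omega$ whenever $\Omega$ is the interior of its closure.
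\end{Remark}

\begin{proof}[Proof of Theorem~\ref{C}]
By the Jordan--Brouwer separation theorem, any two of the domains $D_i$ either have disjoint closures or are nested. The holes of $X$ are the sets
\[
\Omega_i=D_i\setminus\bigcup\{\overline{D_l}:\overline{D_l}\subseteq D_i\}\qquad(1\le i\le s).
\]

Suppose that the stated condition holds. Choose a positive integer $m$ greater than all the values of $\iota$, and let $Y$ be the disjoint union of $m$ copies of each pseudoconvex $D_i$ contained in $K$. Since $\partial D_i\subseteq X$, this Riemann domain is finite off $X$. By Proposition~\ref{realize}, the picture is realizable.

Conversely, let $T$ realize $(X,K,\iota)$, and let $\Omega\subseteq K$ be a hole with $\iota(\Omega)\ge0$. As before, we may assume that $r_T(\Omega)\ge1$. Among the domains $D_i$ with $\Omega\subseteq D_i$ and $r_T(\Omega_i)\ge1$, choose the largest. Apply Theorem~\ref{Hartogs} to $\Omega_i$, and let $\tau:\Omega_i\to Y$ be the holomorphic inverse of $\pi$ over $\Omega_i$.

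Embed the Stein manifold $Y$ as a closed submanifold of some $\C^N$. The set $D_i\setminus\Omega_i$ is compact and $\Omega_i$ is connected, so $\tau$ extends holomorphically to $D_i$ by Hartogs' theorem. Since $Y$ is the common zero set of entire functions, the extension takes values in $Y$. It satisfies $\pi\circ\tau=\mathrm{id}$, and therefore
\[
D_i\subseteq\pi(Y)\subseteq K.
\]

Suppose that $\pi(Y)\ne D_i$. Being connected, $\pi(Y)$ then meets $\partial D_i$. Being open, it meets the component $\Omega'$ of $\C^2\setminus X$ which lies immediately outside $\partial D_i$. By Theorem~\ref{Hartogs}(ii), $r_T(\Omega')\ge1$. In particular $\Omega'$ is bounded, so $\Omega'=\Omega_l$ for some $l$ with $\overline{D_i}\subseteq D_l$. This contradicts the choice of $D_i$.

Hence $\pi(Y)=D_i$. The map $\tau\circ\pi:Y\to Y$ is the identity on the open set $\tau(D_i)$, and so on all of $Y$. Thus $D_i$ is biholomorphic to $Y$, and it is pseudoconvex.
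\end{proof}

We end this section with an application to the Harte spectrum $\sigma_H(T)$. This is the set of $\lambda$ for which $\alpha(\lambda)$ is not bounded below or $\beta(\lambda)$ is not surjective. Curto \cite{Cur2} and Wrobel \cite{Wro} proved that $\partial\sigma(T)\subseteq\sigma_H(T)$ for every commuting pair. Our construction gives the converse.

\begin{Corollary}
Let $X\subseteq K$ be non-empty compact subsets of $\C^2$. There is a commuting pair with $\sigma_H(T)=X$ and $\sigma(T)=K$ if and only if $\partial K\subseteq X$.
\end{Corollary}

\begin{proof}
If $\partial K\subseteq X$, then $K\setminus X$ is open and closed in $\C^2\setminus X$, so it is a union of holes. Let $\cln$ be given by a normal pair with spectrum $X$, and let $T$ be the pair on $\cln\oplus\clm(K\setminus X)$. Then $X\subseteq\sigma_H(T)$. By Proposition~\ref{negative}, $\sigma(T)=K$, and off $X$ the pair is Fredholm with $h^0=h^2=0$. Hence $\sigma_H(T)=X$.
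\end{proof}

\section{Examples and a concluding question}

The first example shows that Conway's theorem fails for pairs even if only the essential spectrum and the index are prescribed.

\begin{Example}
Let $\Omega\subseteq\C^2$ be a bounded domain with smooth connected boundary which is not pseudoconvex, for instance a ball with a dent. By Theorem~\ref{C}, every commuting pair with $\sigma_e(T)=\partial\Omega$ satisfies
\[
\ind(T-\lambda)\le0\qquad(\lambda\in\Omega),
\]
and the inequality is strict if and only if $\sigma(T)=\overline\Omega$. Every non-positive value occurs. If $\Omega$ is instead pseudoconvex, then every integer occurs, with $\sigma(T)=\overline\Omega$.
\end{Example}

The second example shows that the possible indices on one hole can depend on whether another hole belongs to the spectrum.

\begin{Example}
Let $X=\{|z|=1\}\cup\{|z|=2\}$. Its holes are the unit ball and a spherical shell. If $K=\{1\le|z|\le2\}$, then Theorem~\ref{C} shows that the possible indices on the shell are exactly the negative integers. If $K=\{|z|\le2\}$, then the indices on the ball and on the shell can both be prescribed arbitrarily.
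\end{Example}

Theorems~\ref{B} and~\ref{C} do not decide every picture in which several holes meet along a singular part of $X$. For instance, let $B_1$ and $B_2$ be open balls whose boundaries cross, and put
\[
X=\partial B_2\cup(\partial B_1\setminus B_2),\qquad K=\overline{B_1}\cup\overline{B_2}.
\]
We do not know whether the index on the hole $B_1\setminus\overline{B_2}$ can be non-negative. This leads to the following question: for an arbitrary compact set $X\subseteq\C^2$, which pictures $(X,K,\iota)$ with non-negative indices are realizable?

\end{document}
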